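# Semi-classical limit of the Klein-Gordon equation for every defocusing power: weak solutions, wave function and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the relativistic Euler equations from the massive defocusing Klein-Gordon equation in $\mathbb R^{1+3}$ for every power, on any time interval where the fluid is Lipschitz. The result holds for a class of global weak solutions and allows vorticity and physical vacuum boundaries. For potential flows we also determine the limit of the wave function. For WKB data it converges at the optimal rate in the energy space, and the strong solution lives as long as the smooth flow, even at energy-supercritical powers. For cubic and higher powers and suitably prepared data, the rate is also optimal in the uniform norm.

## 1 Introduction

We study the limit $\varepsilon\to0$ of complex solutions of
$$\varepsilon^2\Box\Phi^\varepsilon=\Phi^\varepsilon+2V'(|\Phi^\varepsilon|^2)\Phi^\varepsilon,\qquad V(r)=r^\gamma/\gamma,\quad\gamma>1,\tag{1.1}$$
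on $\mathbb R^{1+3}$ with the metric $\eta=\mathrm{diag}(-1,1,1,1)$. The density $\rho^\varepsilon=|\Phi^\varepsilon|^2$ and the momentum $J^\varepsilon=\varepsilon\Im(\overline{\Phi^\varepsilon}\partial\Phi^\varepsilon)$ are expected to approach $\rho$ and $\rho U$, where
$$U^\alpha\partial_\alpha U_\beta+\partial_\beta V'(\rho)=0,\qquad\partial_\alpha(\rho U^\alpha)=0,\qquad U^\alpha U_\alpha=-1-2V'(\rho).\tag{1.2}$$
These are the barotropic relativistic Euler equations with four-velocity $U/\sqrt{1+2V'(\rho)}$, energy density $\rho+(\gamma+1)V(\rho)$ and pressure $(\gamma-1)V(\rho)$; see [S1, Section 7].

Salvi [S1] proved this convergence for $\gamma\ge2$ and $H^4$ solutions of (1.2), assuming that a modulated energy is initially $O(\varepsilon^2)$. His estimate holds up to the lifespan $t_\varepsilon$ of the $H^2$ solution of (1.1), so it gives a limit on a fixed time interval only for $2\le\gamma\le3$. It does not describe the wave function, and the WKB method is used there only as a heuristic. We treat every $\gamma>1$ and justify the WKB approximation.

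The modulated energy method is due to Brenier [Br]. It was applied to Schrödinger equations in [LZ, AC2], among others, to a joint non-relativistic and semi-classical limit of (1.1) in [LW], and to Klein-Gordon-Maxwell in [S2]. For the Schrödinger equation, WKB approximations in Sobolev spaces were justified by Grenier [Gr] in the cubic case, by Alazard and Carles [AC1] for integer $\gamma$, and by Chiron and Rousset [CR] for a class of smooth nonlinearities. For the massless wave equation in dimensions at least four, self-similar relativistic Euler flows were used to construct blow-up in [SWZ1, BC, SWZ2].

### 1.1 WKB approximation

Set $\sigma=\gamma-1$, $h=V'(\rho)$, $\theta=\partial_\alpha U^\alpha$ and $L=U^\alpha\partial_\alpha+\theta/2$. Suppose that $U=\partial\omega$. Then $A=\sqrt\rho$ satisfies $LA=0$, and the WKB approximation is $\Phi_1^\varepsilon=Ae^{i\omega/\varepsilon}$. For the amplitude $a^\varepsilon=e^{-i\omega/\varepsilon}\Phi^\varepsilon$, equation (1.1) becomes
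$$La^\varepsilon=\frac{i\varepsilon}2\Box a^\varepsilon-iqa^\varepsilon,\qquad q=\frac{V'(|a^\varepsilon|^2)-h}{\varepsilon}.\tag{1.3}$$
The difficulties are the factor $1/\varepsilon$ in $q$ and the degeneracy of $V''$ at vacuum.

### 1.2 Main results

Let $S=[0,T]\times\mathbb R^3$. We describe the fluid by $h$, which may be negative in the vacuum.

**Definition 1.1.** A *flow* is a pair $(U,h)$ of bounded Lipschitz functions on $S$ such that, with $\rho=h_+^{1/\sigma}$ and $p=\sigma V(\rho)$:

- $U^0>0$, $U^\alpha U_\alpha=-1-2h$ and $\inf h>-1/2$;
- $\rho\in L^\infty_tL^1_x$ and $\theta\in L^\infty_tL^2_x$;
- the residuals $R_\beta=U^\alpha\partial_\alpha U_\beta+\partial_\beta h$ and $R'=U^\alpha\partial_\alpha h+\sigma\theta h$ satisfy $|R|^2+|R'|\le Ch_-$.

A flow is *potential* if $h\ge0$, $\sqrt h$ is Lipschitz and $U=\partial\omega$. A potential flow is *smooth* if $U,A,A^\sigma\in W^{2,\infty}(S)$ and $\partial^kA\in L^\infty_tL^2_x$ for $k\le3$.

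When $h\ge0$, a flow is a Lipschitz solution of (1.2). The modulated energy is
$$H^\varepsilon(t)=\int\tfrac12|\xi|^2+\Theta\,dx,\qquad\xi=(\varepsilon\partial-iU)\Phi^\varepsilon,\qquad\Theta=V(\rho^\varepsilon)-h\rho^\varepsilon+p.$$
For $h\ge0$ this is the functional $H_0^\varepsilon$ of [S1]. *Admissible* solutions of (1.1) are weak solutions satisfying an energy-momentum inequality (Definition 3.1). They include the $H^2$ solutions.

**Theorem 1.1.** *Let $\gamma>1$. All data in $(H^1\cap L^{2\gamma})\times L^2$ generate a global admissible solution. Given a flow, every admissible solution with $0<\varepsilon\le1$ has the following properties.*

*i) We have*
$$\mathsf H:=\sup_{[0,T]}H^\varepsilon\le C\big(H^\varepsilon(0)+\delta_\varepsilon\big),$$
*where $C$ and $\delta_\varepsilon$ do not depend on the solution and $\delta_\varepsilon\to0$. If $\partial\theta\in L^2\cap L^\infty(S)$, one can take $\delta_\varepsilon=\varepsilon^2$.*

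*ii) If $\mathsf H\le1$, then, uniformly on $[0,T]$,*
$$\|\rho^\varepsilon-\rho\|_\gamma\le C\mathsf H^{1/\max(2,\gamma)},\qquad\|V(\rho^\varepsilon)-V(\rho)\|_1+\|J^\varepsilon-\rho^\varepsilon U\|_{\frac{2\gamma}{\gamma+1}}\le C\mathsf H^{1/2}.$$

*iii) Suppose that $H^\varepsilon(0)\to0$ and $\int J^{\varepsilon,0}(0)\to\int\rho U^0(0)$. Then $\rho^\varepsilon$, $J^\varepsilon$ and the stress-energy tensor converge in $L^1$, uniformly on $[0,T]$, to $\rho$, $\rho U$ and $\rho U\otimes U+p\eta$.*

The next theorem determines the wave function under the smallness hypothesis of [S1]. On $\Omega=\{\rho>0\}\subset S$, define the acoustic metric
$$\mathsf g^{\alpha\beta}=\rho\Big(\eta^{\alpha\beta}-\frac{U^\alpha U^\beta}{\sigma h}\Big).$$

**Theorem 1.2.** *Let $\gamma>1$. Consider a potential flow with $\partial\theta\in L^2\cap L^\infty(S)$, and admissible solutions with $H^\varepsilon(0)=O(\varepsilon^2)$. Assume that*
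$$a^\varepsilon(0)\to a_{\rm in}\ \text{ in }L^2_{\rm loc},\qquad\varepsilon^{-1}(J^{\varepsilon,0}-\rho U^0)(0)\to\pi\ \text{ in }\mathcal D'(\{\rho(0)>0\}),$$
*which always holds along a subsequence. Then $a^\varepsilon\to\sqrt\rho\,u$ in $C([0,T];L^2_{\rm loc})$. Here $u:\Omega\to\mathbb S^1$ is the unique map, with $\partial u$ locally in $L^\infty_tL^2_x$, such that $v=\Im(\bar u\,\partial u)$ is a weak solution of*
$$\partial_\alpha(\mathsf g^{\alpha\beta}v_\beta)=0,\qquad\mathsf g^{0\beta}v_\beta|_{t=0}=\pi,\qquad\sqrt\rho\,u|_{t=0}=a_{\rm in}.\tag{1.4}$$
*If $a^\varepsilon(0)\to a_{\rm in}$ in $L^2$, the convergence holds in $C([0,T];L^2)$.*

For the quantitative statement, set
$$w=a^\varepsilon-A,\qquad\mathcal F^\varepsilon(t)=\int|\partial w|^2+|w|^2+\varepsilon^{-2}\Theta\,dx,\qquad\kappa=\min(1,\sigma).$$

**Theorem 1.3.** *Let $\gamma>1$ and consider a smooth potential flow. The following hold for small $\varepsilon$.*

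*i) Every admissible solution satisfies $\sup_{[0,T]}\mathcal F^\varepsilon\le C(\mathcal F^\varepsilon(0)+\varepsilon^2)$.*

*ii) Suppose that the data lie in $H^2\times H^1$, that $\mathcal F^\varepsilon(0)=O(\varepsilon^2)$, and that $n_\varepsilon:=\varepsilon\|\partial\nabla w(0)\|_2\to0$. Then $t_\varepsilon>T$ and, for every $b<\kappa/4$,*
$$\|\Phi^\varepsilon-\Phi_1^\varepsilon\|_{L^\infty(S)}\le C_b\big(n_\varepsilon^{1/2}+\varepsilon^b\big).$$

*iii) Let $\gamma\ge2$, $U\in W^{3,\infty}(S)$ and $\partial^4A\in L^\infty_tL^2_x$. If $2<\gamma<5/2$, assume also that $A^{\gamma-2}$ is Lipschitz. For the data $w(0)=0$ and $\partial_tw(0)=i\varepsilon\Box A(0)/(2U^0(0))$, we have*
$$\sup_{[0,T]}\|w\|_{H^2}+\|\Phi^\varepsilon-\Phi_1^\varepsilon\|_{L^\infty(S)}\le C\varepsilon.$$

Points i) and ii) apply in particular when $\Phi^\varepsilon$ has the Cauchy data of $\Phi^\varepsilon_1$. In that case $\|w\|_{H^1}=O(\varepsilon)$, and Lemma 6.1 gives $\|(\rho^\varepsilon)^{\gamma/2}-\rho^{\gamma/2}\|_2=O(\varepsilon^2)$.

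### 1.3 Comments

The following complements are proved in Appendix A.

- Every flow, rotational or not, is a limit as in Theorem 1.1. By contrast, the hypothesis $H^\varepsilon(0)=O(\varepsilon^2)$ forces the initial vorticity to vanish on $\{\rho>0\}$.
- The order $\varepsilon^2$ in Theorem 1.1 and the rates in Theorem 1.3 i) and iii) are optimal.
- For $\gamma>3$, a uniform lower bound on $t_\varepsilon$ for *all* data with $H^\varepsilon(0)=O(\varepsilon^2)$ is equivalent to large-data global regularity for (1.1). To our knowledge this is open in dimension three; see [SWZ2]. This is why Theorem 1.1 concerns weak solutions.
- The condition on the total charge in Theorem 1.1 iii) cannot be dropped.

The last point also affects the $L^1$ convergence of $J^{\varepsilon,0}$ stated in [S1]. The assumption $U^0\in H^4$ made there should be read as $U^0-1\in H^4$, since $U^0\ge1$.

We do not claim that the exponent in Theorem 1.3 ii) is optimal. Massless and multi-phase problems are not treated.

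### 1.4 Idea of the proof

We start from the modulated stress-energy tensor of [S1] and express its balance law through identities available for weak solutions. To reach the wave function, we modulate a second time and subtract $A$ from the amplitude. The resulting source $\Box A\,\Re Lw$ appears too large, but equation (1.3) turns it into a divergence plus controlled terms. No bound on $|\Phi^\varepsilon|$ is needed at this stage.

The uniform bound then comes from an $H^2$ estimate which may lose almost a full power of $\varepsilon$. It closes thanks to Strichartz estimates on intervals of length $\varepsilon$. For Theorem 1.3 iii), we adapt the symmetrizing unknown of [AC1] to wave equations and real powers.

### 1.5 Outline of the paper

Sections 2–4 collect notation and facts about the two equations. Section 5 gives the modulated balance law. Sections 6–8 prove the three theorems.

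## 2 Notations

The symbols $\partial$ and $\nabla$ denote the spacetime and space gradients. A dot between four-vectors denotes the Minkowski product, while $|\cdot|$ is Euclidean. We write $\vec X$ for the space part of $X$, $Uz=U^\alpha\partial_\alpha z$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\mathbb R^3)}$. We often omit $\varepsilon$ and write $r=\rho^\varepsilon$. Constants are independent of $\varepsilon$.

An identity $\partial\cdot N=K$ is used in the integrated form
$$\int N_0(t)=\int N_0(0)-\int_0^t\!\!\int K.$$

## 3 Klein-Gordon equation

The stress-energy tensor and the energy are
$$\mathsf T_{\alpha\beta}=\varepsilon^2\Re(\partial_\alpha\Phi\,\partial_\beta\bar\Phi)-\tfrac12\eta_{\alpha\beta}\big(\varepsilon^2\partial\Phi\cdot\partial\bar\Phi+r+2V(r)\big),\qquad E=\int\mathsf T_{00}.$$
We have
$$|\mathsf T_{\alpha\beta}|\le\mathsf T_{00},\qquad\mathsf T_{0\beta}X^\beta\ge(X^0-|\vec X|)\,\mathsf T_{00},\tag{3.1}$$
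and these inequalities hold separately for the derivative part and the potential part.

A *weak solution* is a distributional solution for which $(\Phi,\partial_t\Phi)$ is weakly continuous with values in $(H^1\cap L^{2\gamma})\times L^2$. By mollification, its equation can be tested against any function in $L^\infty_t(H^1\cap L^{2\gamma})$ with time derivative in $L^\infty_tL^2_x$. Testing against $\chi\bar\Phi$, with $\chi$ real, bounded and Lipschitz, gives
$$\partial\cdot(\chi J)=J\cdot\partial\chi,\qquad\partial\cdot\Big(\frac{\varepsilon^2}2\chi\,\partial r\Big)=\chi\big(\varepsilon^2\partial\Phi\cdot\partial\bar\Phi+r+2V'(r)r\big)+\frac{\varepsilon^2}2\partial\chi\cdot\partial r.\tag{3.2}$$

The next definition follows the idea of the energy-variational solutions of [EL].

**Definition 3.1.** Set $D(t)=E(0)-E(t)$. A weak solution is *admissible* if
$$\int\mathsf T_{0\beta}X^\beta(t)+\nu D(t)\le\int\mathsf T_{0\beta}X^\beta(0)-\int_0^t\!\!\int\mathsf T_{\alpha\beta}\partial^\alpha X^\beta+\lambda\int_0^tD\tag{3.3}$$
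for every $t$, every bounded Lipschitz field $X$, and all constants $\nu\le\inf(X^0-|\vec X|)$ and $\lambda\ge\big\|\sum_{\alpha,\beta}|\partial^\alpha X^\beta|\big\|_{L^\infty}$.

Taking $X=\partial_t$ and $\nu=\lambda=0$ shows that $D\ge0$. Data in $H^2\times H^1$ have a unique maximal $H^2$ solution, which continues as long as it remains bounded. It satisfies (3.3) with equality and $D=0$.

**Proposition 3.2.** *All data in $(H^1\cap L^{2\gamma})\times L^2$ generate a global admissible solution.*

*Proof.* We truncate as in [St]; see [AC2] for this device in a semi-classical limit. Replace $V$ by $V_n$, where $V_n(0)=0$ and $V_n'(r)=\min(r,n)^\sigma$. The nonlinearity is then globally Lipschitz. There is thus a global solution $\Phi_n\in C_tH^1\cap C^1_tL^2$ with the given data. Its tensor $\mathsf T^n$ is divergence free, and its energy satisfies $E^n(t)=E^n(0)\uparrow E(0)$.

Since $(V_n'(r)\sqrt r)^{2\gamma/(2\gamma-1)}\le\gamma V_n(r)$, the nonlinear terms are bounded in $L^\infty_tL^{2\gamma/(2\gamma-1)}_x$. A subsequence therefore converges in $C_tL^2_{\rm loc}$ to a weak solution $\Phi$, and $\partial\Phi_n(t)\rightharpoonup\partial\Phi(t)$ in $L^2$ for every $t$.

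The conservation laws give
$$\int(\mathsf T^n_{0\beta}X^\beta-\nu\mathsf T^n_{00})(t)+\int_0^t\!\!\int(\mathsf T^n_{\alpha\beta}\partial^\alpha X^\beta+\lambda\mathsf T^n_{00})=\int\mathsf T^n_{0\beta}X^\beta(0)+(\lambda t-\nu)E^n(0).$$
By (3.1), each integrand on the left is a nonnegative quadratic form in $\partial\Phi_n$ plus a nonnegative multiple of $|\Phi_n|^2+2V_n(|\Phi_n|^2)$. Weak lower semicontinuity and Fatou's lemma yield (3.3). ∎

## 4 Relativistic Euler with potential

For every flow, $\nu:=\inf(U^0-|\vec U|)$ is positive. We also have
$$U^\beta\partial_\alpha U_\beta=-\partial_\alpha h,\qquad\partial p=\rho\,\partial h,\qquad\partial_\alpha(\rho U^\alpha)=0.\tag{4.1}$$
For the last identity, let $\delta\to0$ in $\partial_\alpha((\rho-\delta)_+U^\alpha)=-\delta\theta\mathbf 1_{\rho>\delta}$.

**Smooth potential flows.** Take data with $\nabla\omega,A,A^\sigma\in H^5$ and $A\ge0$. The symmetrization in [S1, Appendix A], which follows [MUK], uses only $\sigma>0$. It gives a maximal solution
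$$(\vec U,\sqrt h)\in\bigcap_jC^j([0,T^*);H^{5-j}).$$
The equation $LA=0$ propagates the $H^4$ regularity of $A$. It also propagates a Lipschitz bound on any positive power of $A$. Since $U^\alpha(\partial_\alpha U_\beta-\partial_\beta U_\alpha)=0$, the form $dU$ is transported and remains zero. Our theorems therefore apply for every $T<T^*$, provided that in Theorem 1.3 iii) the condition on $A^{\gamma-2}$, when required, holds initially.

**Physical vacuum.** Let $(U,h)$ solve (1.2) in a bounded moving domain $\{h>0\}$. Suppose that it is $C^2$ up to the boundary, where $h=0$ and $\nabla h\ne0$. Extend $\vec U$ and $h$ as $C^2$ functions which are constant far away, with $-1/4\le h<0$ outside the closed domain. Define $U^0$ by the normalization.

The residuals are bounded, Lipschitz and zero in the fluid, so they are $O(h_-)$. We obtain a flow to which Theorem 1.1 applies with $\delta_\varepsilon=\varepsilon^2$. A negative extension of this kind is customary for Thomas-Fermi profiles in Gross-Pitaevskii theory.

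**Lemma 4.1.** *A smooth potential flow satisfies $|\partial A|\le C\sqrt A$ and $A+|\partial A|+|\Box A|\le CA^{1-\kappa}$.*

*Proof.* A nonnegative function $g\in W^{2,\infty}(\mathbb R^3)$ obeys Glaeser's inequality $|\nabla g|^2\le2\|\nabla^2g\|_\infty g$. For $g=A$ and $g=A^\sigma$, the transport equations then give $|\partial g|^2\le Cg$. This proves the first bound.

The second is immediate if $\sigma\ge1$. If $\sigma<1$, differentiate $A=g^{1/\sigma}$ on $\{A>0\}$ to get
$$|\partial A|+|\partial^2A|\le Cg^{1/\sigma-1}\big(|\partial g|+|\partial^2g|+|\partial g|^2/g\big)\le CA^{1-\sigma}.$$
On $\{A=0\}$ these derivatives vanish almost everywhere. ∎

## 5 The modulated stress-energy

Set
$$j=\Im(\bar\Phi\xi)=J-rU,\qquad Y=U\cdot j+\sigma h(r-\rho),\qquad\mathsf M_{\alpha\beta}=\Re(\xi_\alpha\bar\xi_\beta)-\eta_{\alpha\beta}\big(\tfrac12\xi\cdot\bar\xi+\Theta\big).$$
The tensor $\mathsf M$ is that of [S1], and $H=\int\mathsf M_{00}$. Substituting $\varepsilon\partial\Phi=\xi+iU\Phi$ in $\mathsf T$ gives
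$$\mathsf T_{\alpha\beta}=\mathsf M_{\alpha\beta}+U_\alpha j_\beta+U_\beta j_\alpha+rU_\alpha U_\beta+\eta_{\alpha\beta}(p-U\cdot j).\tag{5.1}$$

**Proposition 5.1.** *Let $\vartheta$ be real, bounded and Lipschitz. Define*
$$N_\alpha=\mathsf M_{\alpha\beta}U^\beta+\frac{\varepsilon^2}4\vartheta\,\partial_\alpha r,$$
$$K=\mathsf M_{\alpha\beta}\partial^\alpha U^\beta+\vartheta\big(\tfrac12\xi\cdot\bar\xi+\gamma\Theta\big)+\frac{\varepsilon^2}4\partial\vartheta\cdot\partial r+(\vartheta-\theta)Y+j\cdot R+rR'.$$
*Every admissible solution satisfies*
$$\int N_0(t)+\nu D(t)\le\int N_0(0)-\int_0^t\!\!\int K+C\int_0^tD.\tag{5.2}$$

*Proof.* By (5.1), (4.1) and (3.2),
$$\begin{aligned}
\mathsf T_{\alpha\beta}U^\beta&=\mathsf M_{\alpha\beta}U^\beta-(1+2h)J_\alpha+pU_\alpha,\\
\mathsf T_{\alpha\beta}\partial^\alpha U^\beta&=\mathsf M_{\alpha\beta}\partial^\alpha U^\beta+j\cdot R-2j\cdot\partial h-r\,Uh+\theta(p-U\cdot j),\\
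\partial\cdot\big((1+2h)J-pU\big)&=2j\cdot\partial h+(2r-\rho)Uh-\theta p.
\end{aligned}$$
We have $Uh=R'-\sigma\theta h$ and $\rho R'=0$. The last two right-hand sides therefore add up to
$$\mathsf M_{\alpha\beta}\partial^\alpha U^\beta+j\cdot R+rR'-\theta Y.$$

Next, $(V'(r)-h)r=\gamma\Theta+\sigma h(r-\rho)$. The second identity in (3.2) thus reads
$$\partial\cdot\Big(\frac{\varepsilon^2}4\vartheta\,\partial r\Big)=\vartheta\big(Y+\tfrac12\xi\cdot\bar\xi+\gamma\Theta\big)+\frac{\varepsilon^2}4\partial\vartheta\cdot\partial r.$$
Adding the two divergence identities to (3.3) with $X=U$ proves (5.2). ∎

For a smooth potential flow we take $\vartheta=\theta$. Define
$$\mathcal N_\alpha[z]=\Re(\partial_\alpha z\,\overline{Lz})-\tfrac12U_\alpha\,\partial z\cdot\partial\bar z,\qquad\mathcal K[z]=\Re(\partial_\alpha z\,\partial_\beta\bar z)\partial^\alpha U^\beta+\tfrac14\partial\theta\cdot\partial|z|^2.$$
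Since $\xi=\varepsilon e^{i\omega/\varepsilon}\partial a$, we get
$$\varepsilon^{-2}N=\mathcal N[a]-\varepsilon^{-2}\Theta U,\qquad\varepsilon^{-2}K=\mathcal K[a]+\sigma\varepsilon^{-2}\theta\Theta.\tag{5.3}$$
Direct differentiation gives
$$\partial\cdot\mathcal N[z]=\Re(\Box z\,\overline{Lz})+\mathcal K[z].\tag{5.4}$$
By mollification, (5.4) holds for $z\in C_tH^1\cap C^1_tL^2$ with $\Box z\in L^1_tL^2_x$. Moreover,
$$\mathcal N_0[z]\ge\frac\nu4|\partial z|^2-C|z|^2,\qquad|\mathcal N[z]|+|\mathcal K[z]|\le C(|\partial z|^2+|z|^2).\tag{5.5}$$

## 6 Proof of Theorem 1.1

### 6.1 Coercivity property

**Lemma 6.1.** *If $h\ge0$, then*
$$\Theta\asymp(r+\rho)^{\sigma-1}(r-\rho)^2\asymp(r^{\gamma/2}-\rho^{\gamma/2})^2,\qquad|V'(r)-h|\asymp(r+\rho)^{\sigma-1}|r-\rho|.$$
*If $h<0$, then $\Theta=V(r)+h_-r$. In both cases,*
$$r\le C(\rho+\Theta^{1/\gamma}),\qquad|h||r-\rho|\le C(\sqrt\Theta+\Theta).\tag{6.1}$$
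*For $\delta>0$ and a bounded function $\phi$,*
$$\int\phi^2r\le\delta\int\Theta+C(\delta,\|\phi\|_\infty)\|\phi\|_2^2.\tag{6.2}$$

*Proof.* By homogeneity, the equivalences reduce to the segment $r+\rho=1$. There they follow from Taylor's formula at $r=\rho$ and compactness. For (6.1), distinguish $r\le2\rho$ from $r>2\rho$; in the latter case $\Theta\gtrsim r^\gamma$. Finally, (6.2) follows from (6.1) and Young's inequality
$$C\phi^2\Theta^{1/\gamma}\le\delta\Theta+C_\delta|\phi|^{2\gamma/(\gamma-1)}.$$
∎

### 6.2 Propagation property

If $\partial\theta\in L^2\cap L^\infty(S)$, take $\vartheta=\theta$. Otherwise, extend $\theta$ by zero and let $\vartheta$ be its spacetime mollification at scale $\sqrt\varepsilon$. In either case, $\vartheta$ is bounded in $L^\infty\cap L^\infty_tL^2_x$ and $\varepsilon\partial\vartheta$ is bounded in $L^\infty$. The quantity
$$\delta_\varepsilon=\varepsilon^2+\varepsilon^2\|\partial\vartheta\|^2_{L^2(S)}+\|\vartheta-\theta\|^2_{L^2(S)}$$
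tends to zero, and it is $O(\varepsilon^2)$ in the first case.

The tensor $\mathsf M$ satisfies (3.1), and $\varepsilon\partial r=2\Re(\bar\Phi\xi)$. Applying (6.2) with $\phi=\varepsilon\vartheta$ gives
$$\frac\nu2H-C\varepsilon^2\le\int N_0\le C(H+\varepsilon^2).$$
Definition 1.1 and Lemma 6.1 give
$$|j\cdot R|+r|R'|\le C(|\xi|^2+h_-r)\le C\mathsf M_{00},\qquad|Y|\le C(\sqrt r|\xi|+\sqrt\Theta+\Theta).$$
Consequently,
$$|K|\le C\big(\mathsf M_{00}+\varepsilon^2|\partial\vartheta|^2r+|\vartheta-\theta|^2(1+r)\big).$$
Using (6.2) twice more in (5.2), we obtain
$$H(t)+D(t)\le C(H(0)+\delta_\varepsilon)+C\int_0^t(H+D).$$
Gronwall's lemma proves i).

### 6.3 Putting everything together

Existence is Proposition 3.2. Lemma 6.1 gives $\|r^{\gamma/2}-\rho^{\gamma/2}\|_2\le C\mathsf H^{1/2}$. If $\mathsf H\le1$, this bounds $\|r\|_\gamma$ and yields the estimate for $V(r)-V(\rho)$. We also have $\|j\|_{2\gamma/(\gamma+1)}\le\|\Phi\|_{2\gamma}\|\xi\|_2$.

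For the density, use $|r-\rho|^\gamma\le C\Theta$ when $\gamma\ge2$. When $\gamma<2$, use $|r-\rho|\le C\sqrt\Theta\,(r+\rho)^{1-\gamma/2}$ and Hölder's inequality. This proves ii).

For iii), both total charges are conserved. Hence
$$\int U^0(r-\rho)=o(1)-\int j^0,\qquad\|j\|_1\le\|\Phi\|_2\|\xi\|_2.$$
It follows that $\|\Phi\|_2$ is bounded, and then that $\|j\|_1$ and $\int U^0(r-\rho)$ tend to zero uniformly in time.

The family $\rho(t)$ is tight by (4.1), so ii) gives $\int(\rho-r)_+\to0$ uniformly. Thus $\|r-\rho\|_1\to0$. The other limits follow from $J=j+rU$ and (5.1). ∎

## 7 Proof of Theorem 1.2

### 7.1 Passage to the limit

Theorem 1.1 gives $\mathsf H\le C\varepsilon^2$. Therefore $\partial a^\varepsilon$ is bounded in $L^\infty_tL^2_x$ and $|a^\varepsilon|^2\to\rho$ in $L^\infty_tL^\gamma_x$. Along a subsequence, $a^\varepsilon\to a$ in $C_tL^2_{\rm loc}$, with $|a|=\sqrt\rho$. On $\Omega$, write $a=\sqrt\rho\,u$.

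Set $s^\varepsilon=(r-\rho)/\varepsilon$ and work on a compact subset of $\Omega$. Lemma 6.1 gives
$$\begin{aligned}
|s^\varepsilon|^2&\le C\varepsilon^{-2}\Theta,\quad|q-V''(\rho)s^\varepsilon|\le C\varepsilon^{-1}\Theta&&\text{where }|r-\rho|\le\rho/2,\\
|s^\varepsilon|+|qa^\varepsilon|&\le C\varepsilon^{-1}\Theta&&\text{elsewhere.}
\end{aligned}$$
Since $\int\Theta\le C\varepsilon^2$, a further subsequence satisfies $s^\varepsilon\rightharpoonup s$ and $qa^\varepsilon\rightharpoonup V''(\rho)sa$ weakly in $L^1_{\rm loc}(\Omega)$.

The limit of (1.3) is $La=-iV''(\rho)sa$. Since $L\sqrt\rho=0$ in $\Omega$, this means that $U\cdot v=-V''(\rho)s$. The conserved current
$$\varepsilon^{-1}(J-\rho U)=s^\varepsilon U+\Im(\overline{a^\varepsilon}\partial a^\varepsilon)$$
thus converges weakly to $sU+\rho v$, whose components are $\mathsf g^{\alpha\beta}v_\beta$. Passing to the limit in its weak formulation, including the initial term, gives (1.4). The same bounds at $t=0$ show that the assumed convergence of the data holds along a subsequence.

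### 7.2 Uniqueness

Let $u_1,u_2$ solve (1.4), so that $u_1\bar u_2=1$ at $t=0$. Since $Uh=-\sigma\theta h$, the flow of $U/U^0$ identifies $\Omega$ with $[0,T]\times\{\rho(0)>0\}$ in a bi-Lipschitz way.

An $H^1$ map from a ball to $\mathbb S^1$ has a real $H^1$ lift [BZ]. We apply this on flow tubes over balls. Each lift has gradient in $L^\infty_tL^2_x$, so its initial trace is a $2\pi\mathbb Z$-valued $H^1$ function, hence a constant. We normalize this constant to zero, and the lifts then agree on overlaps. Thus $u_1\bar u_2=e^{i\psi}$, where $\psi\in H^1_{\rm loc}(\Omega)$ solves
$$\partial_\alpha(\mathsf g^{\alpha\beta}\partial_\beta\psi)=0$$
with zero Cauchy data.

Let $\tau=\log\sqrt h-kt$. For a large constant $k$, we have $U\tau<0$ and
$$\mathsf g^{\alpha\beta}\partial_\alpha\tau\,\partial_\beta\tau\le\frac\rho h\Big(|\nabla\sqrt h|^2-\frac1\sigma\big(kU^0+\tfrac\sigma2\theta\big)^2\Big)<0.$$
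Hence $-d\tau$ and $dt$ are timelike for $\mathsf g$ and have the same orientation. The sets $\{\tau\ge c\}$ exhaust $\Omega$. They are compact, because $h$ is Lipschitz and $\rho$ is integrable.

Use the multiplier $\chi(\tau)U\psi$, where $\chi\ge0$ is nondecreasing and vanishes near $-\infty$. The field $U$ is timelike for the acoustic metric, so the term containing $\chi'$ has the favourable sign. The coefficients are Lipschitz on the support, and Friedrichs' commutator lemma justifies the energy estimate. Gronwall's lemma gives $\psi=0$.

The whole family therefore converges. If the data converge in $L^2$, so do the total charges. Theorem 1.1 iii) then makes $|a^\varepsilon|^2$ uniformly tight, which gives convergence in $C_tL^2$. ∎

## 8 Proof of Theorem 1.3

Write $w=w_1+iw_2$ with $w_1,w_2$ real, and set $m=|a|+A$. Since $LA=0$,
$$Lw=\frac{i\varepsilon}2(\Box w+\Box A)-iqa.\tag{8.1}$$

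### 8.1 The second modulation: point i)

We first prove the pointwise bound
$$(A+|\Box A|)\,|q|\,|w|\le C(\varepsilon^{-2}\Theta+|w|^2).\tag{8.2}$$
Lemma 6.1 gives $|q|\le C\varepsilon^{-1}m^{\sigma-1}\sqrt\Theta$. Where $m\le3\|A\|_{L^\infty}+1$, Lemma 4.1 gives $m^{\sigma-1}(A+|\Box A|)\le C$, and (8.2) follows. Elsewhere $|a|\ge2A+1$, so
$$|q||w|\le C\varepsilon^{-1}|a|^{2\sigma+1}\le C\varepsilon^{-1}\Theta.$$

Subtracting (5.4) for $w$ from (5.4) for $a=A+w$, and using $La=Lw$, gives
$$\partial\cdot(\mathcal N[a]-\mathcal N[w])=\mathcal K[a]-\mathcal K[w]+\Box A\,\Re Lw.\tag{8.3}$$
This identity is affine in $(w,\partial w)$, so it extends by mollification to weak solutions.

The real part of (8.1) is $\frac\varepsilon2\Box w_2=qw_2-\Re Lw$. We may test it against $\Box A$, which lies in $L^\infty\cap L^\infty_tH^1_x$ and has time derivative in $L^\infty_tL^2_x$. This gives
$$\partial\cdot\Big(\frac\varepsilon2\Box A\,\partial w_2\Big)=\frac\varepsilon2\partial\Box A\cdot\partial w_2+\Box A\,(qw_2-\Re Lw).\tag{8.4}$$

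Divide (5.2) by $\varepsilon^2$, use (5.3), and subtract (8.3) and (8.4). The terms $\Box A\,\Re Lw$ cancel. We obtain (5.2) with $D$ replaced by $\varepsilon^{-2}D$, and with $N,K$ replaced by
$$\begin{aligned}
\tilde N&=\mathcal N[w]-\varepsilon^{-2}\Theta U-\frac\varepsilon2\Box A\,\partial w_2,\\
\tilde K&=\mathcal K[w]+\sigma\varepsilon^{-2}\theta\Theta-qw_2\Box A-\frac\varepsilon2\partial\Box A\cdot\partial w_2.
\end{aligned}$$
By (5.5), (8.2) and $-U_0=U^0\ge1$,
$$\|\partial w(t)\|_2^2+\varepsilon^{-2}\Big(\int\Theta(t)+D(t)\Big)\le C\big(\mathcal F(0)+\varepsilon^2+\|w(t)\|_2^2\big)+C\int_0^t(\mathcal F+\varepsilon^{-2}D).\tag{8.5}$$

To control $\|w\|_2$, test (8.1) against $2\bar w$ and take the real part:
$$\partial\cdot\big(U|w|^2+\varepsilon\Im(\bar w\,\partial w)\big)=\varepsilon w_2\Box A-2qAw_2.$$
Using (8.2) again, we find
$$\|w(t)\|_2^2\le C\big(\mathcal F(0)+\varepsilon^2+\varepsilon^2\|\partial w(t)\|_2^2\big)+C\int_0^t\mathcal F.$$
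For small $\varepsilon$, we combine this with (8.5) and conclude by Gronwall's lemma. ∎

### 8.2 Lifespan and uniform convergence: point ii)

Consider the $H^2$ solution, for $t<t_\varepsilon$ and $t\le T$. Point i) gives $\mathcal F\le C\varepsilon^2$. Set $W(t)=\sup_{[0,t]}\|\partial\nabla w\|_2$. The Gagliardo-Nirenberg inequality reads
$$\|w\|_\infty\le C\|w\|_l^{1-\zeta}\|\nabla^2w\|_2^\zeta,\qquad\zeta=\frac6{l+6},\quad6\le l<\infty.\tag{8.6}$$
With $l=6$ it gives $\|w\|_\infty\le C(\varepsilon W)^{1/2}$. Fix $c_0\in(0,1]$ so that $\varepsilon W\le c_0$ implies $\|w\|_\infty\le1$. We work on an interval $[0,t]$ where $\varepsilon W\le c_0$.

**Step 1: a gain on average in time.** Since $a$ is bounded,
$$\|qa\|_2\le C\varepsilon^{-1}\|\sqrt\Theta\|_2\le C\varepsilon.$$
Also $\|Lw\|_2\le C\varepsilon$, so (8.1) gives $\|\Box w\|_2\le C$.

We use the Strichartz estimate [GV] in $\mathbb R^{1+3}$. For $1/k+3/l=1/2$ with $6\le l<\infty$, and for $I=[t_0,t_1]$,
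$$\|w\|_{L^k(I;L^l)}\le C_l\big(\|\partial w(t_0)\|_2+\|\Box w\|_{L^1(I;L^2)}\big).$$
If $|I|\le\varepsilon$, the right side is $O(\varepsilon)$. Hölder's inequality in time and summation over $O(1/\varepsilon)$ such intervals give
$$\int_0^t\|w\|_l\le C\varepsilon^{1-1/k}\le C\varepsilon^{1/2}.$$
Together with (8.6) and $W\le1/\varepsilon$, this yields
$$\int_0^t\|w\|_\infty^\kappa\le C_l\,\varepsilon^{\kappa(1-3\zeta)/2}.\tag{8.7}$$

**Step 2: the nonlinear remainder.** Let $F(z)=|z|^{2\sigma}z$ and
$$\mathcal R=F(a)-F(A)-F'(A)w,\qquad F'(A)w=hw+2\sigma hw_1.$$
We claim that
$$|\nabla\mathcal R|\le C|w|^\kappa(|\nabla w|+|w|).\tag{8.8}$$
Indeed,
$$\nabla\mathcal R=(F'(a)-F'(A))\nabla w+\big(F'(a)-F'(A)-F''(A)w\big)\nabla A,$$
where the second term is zero on $\{A=0\}$. The first term satisfies (8.8) because $F'$ is locally $\kappa$-Hölder.

The second term is bounded by $CA^{2\sigma-2}|w|^2|\nabla A|$ if $|w|\le A/2$. Otherwise it is bounded by $C(|w|^{2\sigma}+A^{2\sigma-1}|w|)|\nabla A|$. Since $|\nabla A|\le CA^{1-\kappa}$, both expressions are at most $C|w|^{1+\kappa}$.

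**Step 3: the $H^2$ estimate.** For a space derivative $\partial_n$, the function $z=\partial_nw$ solves
$$\Box z+\frac{2i}\varepsilon Lz=\frac{4\sigma}{\varepsilon^2}\partial_n(hw_1)+\frac2{\varepsilon^2}\partial_n\mathcal R-\partial_n\Box A-\frac{2i}\varepsilon[\partial_n,L]w.$$
Insert this equation in (5.4). The term $2iLz/\varepsilon$ contributes nothing. The last two source terms are $O(1)$ in $L^2$.

The first source term contributes a divergence, up to lower-order terms:
$$\partial_n(hw_1)\,L\partial_nw_1=\partial_\alpha\Big(U^\alpha\big(\tfrac12h(\partial_nw_1)^2+w_1\,\partial_nh\,\partial_nw_1\big)\Big)+O(|w|^2+|\partial w|^2).$$
Here we used $h\in W^{2,\infty}$. After multiplication by $\varepsilon^{-2}$ and integration, its boundary and bulk terms are both $O(1)$, since $\mathcal F\le C\varepsilon^2$. By (5.5), Young's inequality and Gronwall's lemma,
$$W(t)\le C\Big(W(0)+1+\varepsilon^{-2}\int_0^t\|\nabla\mathcal R\|_2\Big).$$

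Now (8.8), (8.7) and $\|w\|_{H^1}\le C\varepsilon$ give
$$\varepsilon W(t)\le C_l\big(n_\varepsilon+\varepsilon^{\kappa(1-3\zeta)/2}\big).$$
For fixed $\zeta<1/3$ and small $\varepsilon$, the right side is less than $c_0/2$. By continuity, the bound holds throughout. The solution remains bounded, so $t_\varepsilon>T$. Taking $l$ large and using $\|w\|_\infty\le C(\varepsilon W)^{1/2}$ proves ii). ∎

### 8.3 The optimal uniform rate: point iii)

Point ii) applies, so the solution exists on $[0,T]$, with $|w|\le1$ and $\mathcal F\le C\varepsilon^2$. The data lie in $H^3\times H^2$ and $F$ is $C^2$. Hence $\partial^3w\in L^\infty_tL^2_x$ for each fixed $\varepsilon$, which justifies the computations below.

Following [AC1], set
$$\mathcal Q=\operatorname{sgn}(r-\rho)\sqrt{2\Theta},\qquad G=\frac{V'(r)-h}{\mathcal Q},\qquad c=Ga,\qquad Q=\frac{\mathcal Q}\varepsilon.$$
Then $qa=Qc$ and $\|Q\|_2\le C\varepsilon$. As a function of $(r,\rho)$, $\mathcal Q$ is $C^1$, is homogeneous of degree $\gamma/2$, and satisfies $\partial_r\mathcal Q=G$. Since $U\rho=-\theta\rho$ and $Ur+\theta r=-\varepsilon\Im(\bar a\Box a)$, we obtain
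$$UQ+\frac\gamma2\theta Q=\Im(c\,\Box\bar w)+\Im c\;\Box A.\tag{8.9}$$

**Step 1: composition bounds.** Regard $\mathcal Q,G,c$ as functions of $(w,A)\in\mathbb C\times[0,\infty)$. Near $|a|=A>0$, the function $\Theta$ equals $(r-\rho)^2$ times a smooth positive function. Therefore $\mathcal Q,G,c$ are $C^2$ away from the origin and smooth near $\{w=0,\ A>0\}$. They are homogeneous of degrees $\sigma+1$, $\sigma-1$ and $\sigma$, and $\mathcal Q(0,A)=0$.

Writing $d$ for derivatives in $(w,A)$, it follows that for $k\le2$,
$$|d^k\mathcal Q|\le Cm^{\sigma+1-k},\quad|d^kG|\le Cm^{\sigma-1-k},\quad|d^kc|\le Cm^{\sigma-k},\quad|\partial_A^k\mathcal Q|\le Cm^{\sigma-k}|w|.$$

For $\sigma>1$ we have $m^{\sigma-2}|\partial A|\le C$. This is immediate if $\sigma\ge2$, follows from Lemma 4.1 if $3/2\le\sigma<2$, and is our additional hypothesis if $1<\sigma<3/2$. For $\sigma=1$ we have $G=1$ and $\mathcal Q=2Aw_1+|w|^2$, so the terms containing $m^{\sigma-2}$ are absent.

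By homogeneity, $\mathcal Q$ is $C^2$ and both $c$ and $\mathcal Q\,dc$ are $C^1$ up to the origin. The chain rule, together with $\Im c=Gw_2$, gives
$$\begin{aligned}
&|\partial c|\le C(1+|\partial w|),\qquad|\Im c|\le C|w|,\qquad|\partial\Im c|\le C(|w|+|\partial w|),\\
&\varepsilon|\partial^2Q|\le C\big(|\partial^2w|+|\partial w|^2+|\partial w|+|w|\big),\\
&|\partial(Q\,\partial c)|\le C\big(|\partial Q|(1+|\partial w|)+|Q|(1+|\partial^2w|)+\varepsilon^{-1}|w||\partial w|^2\big).
\end{aligned}\tag{8.10}$$

Let $\Lambda(t)=\varepsilon+\|\partial^2w\|_2+\|\partial Q\|_2$. At $t=0$, equations (8.1) and (8.9) give $\Box w=0$ and $\partial Q=0$. Thus $\Lambda(0)\le C\varepsilon$.

Work on an interval where $\Lambda\le\sqrt\varepsilon$. Sobolev's inequalities and (8.10) give
$$\|w\|_\infty+\|\partial w\|_4+\|\partial w\|_6+\|Q\|_3+\varepsilon\|\partial^2Q\|_2\le C\Lambda.$$
By interpolation,
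$$\|Q\|_\infty+\|\partial Q\|_3\le C\|\partial Q\|_2^{1/2}\|\partial^2Q\|_2^{1/2}\le C\varepsilon^{-1/2}\Lambda\le C.\tag{8.11}$$

**Step 2: the energy estimate.** For $0\le\mu\le3$, set $z=\partial_\mu w$ and $P=\partial_\mu Q$. Differentiating (8.1) and (8.9) gives
$$Lz=\frac{i\varepsilon}2\Box z-icP+Z,\qquad UP=\Im(c\,\Box\bar z)+Z',$$
where
$$\begin{aligned}
Z&=-iQ\,\partial_\mu c+\frac{i\varepsilon}2\partial_\mu\Box A-[\partial_\mu,L]w,\\
Z'&=\Im(\partial_\mu c\,\Box\bar w)+\partial_\mu(\Im c\;\Box A)-\partial_\mu U\cdot\partial Q-\frac\gamma2\partial_\mu(\theta Q).
\end{aligned}$$
Hence $\Re(\Box\bar z\,Lz)=P(UP-Z')+\Re(Z\,\Box\bar z)$. Identity (5.4) becomes
$$\partial\cdot\Big(\mathcal N[z]-\tfrac12P^2U-\Re(Z\,\partial\bar z)\Big)=\mathcal K[z]-\tfrac12\theta P^2-PZ'-\Re(\partial Z\cdot\partial\bar z).$$

By (8.10), (8.11) and $\Lambda^2\le\varepsilon$,
$$\|Z\|_2\le C(\varepsilon+\Lambda^2)\le C\varepsilon,\qquad\|\partial Z\|_2\le C(\Lambda+\varepsilon^{-1}\Lambda^3)\le C\Lambda,$$
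$$\int|PZ'|\le C\Lambda^2+C\|\partial Q\|_3\|\partial w\|_6\|\partial^2w\|_2\le C\Lambda^2.$$
Summing over $\mu$ and using (5.5), we find
$$\Lambda(t)^2\le C\varepsilon^2+C\int_0^t\Lambda^2.$$
Thus $\Lambda\le C\varepsilon$. For small $\varepsilon$ this improves the assumption $\Lambda\le\sqrt\varepsilon$, so it holds on $[0,T]$. The embedding $H^2\subset L^\infty$ finishes the proof. ∎

## Appendix A. Optimality

**Every flow is attained.** Fix a grid of cubes of side $\ell$. Approximate $\sqrt{\rho(0)}$ in $L^2\cap L^{2\gamma}$ by a nonnegative $B\in C_c^\infty(\{h(0)>0\})$ vanishing near the faces. On the cube with centre $x_*$, set
$$\Phi(0)=Be^{i\sum_kU_k(0,x_*)x^k/\varepsilon},\qquad\varepsilon\partial_t\Phi(0)=iU_0\Phi(0).$$
Then
$$H(0)\le\varepsilon^2\|\nabla B\|_2^2+C\ell^2\|B\|_2^2+\int\Theta,$$
and the total charge is $\int U^0B^2$. A diagonal choice of $\ell$ and $B$ satisfies the hypotheses of Theorem 1.1 iii).

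**Vorticity.** For space indices, the Jacobian identity familiar from Ginzburg-Landau theory reads
$$r(\partial_kU_l-\partial_lU_k)=\frac2\varepsilon\Im(\bar\xi_k\xi_l)-(\partial_kj_l-\partial_lj_k).$$
If $H^\varepsilon(0)=o(\varepsilon)$, the right side tends to zero in distributions at $t=0$. Hence $\rho\operatorname{curl}\vec U=0$ initially.

**Rates.** We have $|\xi|\ge\varepsilon|\nabla|\Phi||$. Whenever $H^\varepsilon(t)\to0$, lower semicontinuity gives
$$\liminf\varepsilon^{-2}H^\varepsilon(t)\ge\tfrac12\|\nabla\sqrt{\rho(t)}\|_2^2.$$
So the order $\varepsilon^2$ in Theorem 1.1 cannot be improved.

Suppose that $\sup\mathcal F^\varepsilon=o(\varepsilon^2)$ along a sequence. Divide (8.1) by $\varepsilon$ and use $\varepsilon|qa|\le C(\sqrt\Theta+\Theta)$. In the limit we get $\Box A=0$. Theorem 1.3 i) is therefore sharp unless $\Box A\equiv0$.

In Theorem 1.3 iii), the bound $\Lambda\le C\varepsilon$ gives $\|w(t)-t\,\partial_tw(0)\|_2\le C\varepsilon t^2$. If $\Box A(0)\not\equiv0$, then for a fixed small $t>0$ the $L^2$ norm of $w(t)$ on a fixed ball is at least $c\varepsilon$. Both the $H^2$ rate and the uniform rate are thus sharp.

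**Lifespan.** Fix a smooth potential flow. If all $H^2$ solutions of (1.1) with $\varepsilon=1$ are global, then $t_\varepsilon=\infty$ by scaling.

Conversely, suppose that such a solution $\Psi$ blows up at time $T_*$. Its data are small in $H^2\times H^1$ outside a large ball. By finite propagation speed, $\Psi$ remains bounded outside some ball $B_\ell$, so it is unbounded inside $B_\ell$. Choose $\chi\in C_c^\infty$ equal to one on $B_{\ell+T_*}$, and take the data
$$\big(1-\chi(x/\varepsilon)\big)(\Phi_1^\varepsilon,\partial_t\Phi_1^\varepsilon)(0,x)+\chi(x/\varepsilon)\,(\Psi,\varepsilon^{-1}\partial_t\Psi)(0,x/\varepsilon).$$
The modification changes the energy and the modulated energy by $O(\varepsilon^3)$. Hence the energy is bounded and $H^\varepsilon(0)=O(\varepsilon^2)$. Finite propagation speed gives $t_\varepsilon\le\varepsilon T_*$.

**Total charge.** Take $\rho=0$, $U=\partial_t$, a nonzero $\chi\in C_c^\infty$, and
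$$\Phi(0)=\ell^{-3/2}\chi(x/\ell),\qquad\varepsilon\partial_t\Phi(0)=-i\Phi(0),\qquad\ell=\varepsilon^{-2/(3\sigma)}.$$
The energy is bounded and $H^\varepsilon(0)=O(\varepsilon^2)$. However, $\int J^{\varepsilon,0}=\|\chi\|_2^2$ does not tend to zero.
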